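# Who Gains from Public Information? The Limits of the Hirshleifer Effect

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask who gains when information becomes public before competitive trade in complete markets. Schlee (2001) showed that nobody gains if the economy has a representative agent. We prove the converse. With three or more states and no representative agent, every proper coalition is the exact set of winners from some signal, on an open set of endowments. When states outnumber traders and prices respond to every redistribution of wealth, disclosure can generically carry out any small redistribution at a second-order deadweight loss. When trades are small, we find the exact range of welfare effects: a coalition can gain up to one third of the gains from trade, and no more.

## 1 Introduction

Genetic tests, crop forecasts and bank stress tests release information about risks that people have not yet insured. Hirshleifer (1971) observed that such information can be harmful, because a risk that has been revealed can no longer be shared. This observation is a standard argument for limiting disclosure.

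The argument is less complete than it appears. With complete markets and a common prior, no signal can make everyone better off. It does not follow that everyone is worse off, since partial information also moves prices. The main general result is due to Schlee (2001): more information harms every trader if the economy has a representative agent. Counterexamples are known outside this class (see Campbell, 2004). To our knowledge, it has remained open whether aggregation is necessary and whether the counterexamples are exceptional.

We ask two questions. For which economies does information harm everyone? And in the other economies, who can gain, and by how much?

**First result.** With at least three states, a representative agent is necessary as well as sufficient for information to harm everyone at all endowments. Without one, we can name any proper coalition and find an open set of endowments at which a signal benefits exactly that coalition. Equilibrium is unique in these economies, so the gains do not come from switching between equilibria.

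An example shows the mechanism. Two traders share small risks across four states. A number $d$ measures how rich trader 1 is relative to trader 2 in each state. As Section 4 shows, her net sale is proportional to the deviation of $d$ from its weighted mean. The resulting surplus is proportional to the squared deviation, and it goes mostly to whoever is more risk averse in that state. Suppose trader 1 receives nearly all of it when $d=\pm1$, and trader 2 when $d=\pm2$. A signal announces whether $d\in\{-1,2\}$ or $d\in\{1,-2\}$, which moves the mean from $0$ to $1$ or $-1$.

| $d$ | $-2$ | $-1$ | $1$ | $2$ | Trader 1's gain from trade | Trader 2's gain from trade |
|---|---|---|---|---|---|---|
| Weight | $1/3$ | $1/6$ | $1/6$ | $1/3$ | | |
| Net sale, no signal | $-2$ | $-1$ | $1$ | $2$ | $1/3$ | $8/3$ |
| Net sale, with signal | $-1$ | $-2$ | $2$ | $1$ | $4/3$ | $2/3$ |

*Table 1: Trades and gains from trade, with and without the signal.*

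Total surplus falls from $3$ to $2$. But trade shifts toward the states in which trader 1 captures the surplus, and her gain quadruples.

**Second result.** Such gains are typical. Suppose that states outnumber traders and that prices depend on the wealth distribution. Then, for any given welfare weights and almost every endowment, some signal raises social welfare. If prices respond to every redistribution, a local analogue of the second welfare theorem holds: disclosure can implement any small redistribution at a loss that is quadratic in its size. In particular, it can benefit everyone except one designated trader.

**Third result.** We bound these effects when trades are small. As fractions of the gains from trade, the effects on a coalition and on its complement lie in a truncated ellipse, whatever the number of traders, goods and states. The ellipse is tight. It implies that a coalition gains at most one third of the gains from trade, so Table 1 is an extreme case.

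Section 2 sets up the model. Section 3 gives the characterization and the generic results, and Section 4 gives the bounds. Section 5 concludes. Proofs are in the Appendix.

### 1.1 Related Literature

Green (1981) and Hakansson, Kunkel and Ohlson (1982) study the value of public information in exchange. Schlee (2001) is the closest paper, and the sufficiency half of Theorem 1 is his. Campbell (2004) obtains a general negative result by replacing competitive equilibrium with implementable allocations. Other work finds benefits of information in additional features of the economy. Gottardi and Rahi (2014) show that welfare effects are generically arbitrary when markets are sufficiently incomplete. Galanis (2016) introduces unawareness, and Gaballo and Ordoñez (2021) introduce self-insurance. We keep complete markets, standard preferences and pure exchange.

Our proofs use the welfare weights of Negishi (1960), the linear fibers of the equilibrium manifold (Balasko, 1975), and the representation of signals by posteriors (Kamenica and Gentzkow, 2011). Lemma 1 extends to a system of equations the factorization of the Hessian that Farboodi, Haghpanah and Shourideh (2025) obtain for a monopolist's scalar price. The boundary of our ellipse consists of eigenvalues of a rank-two form of the kind they compute. Describing all attainable welfare pairs is in the spirit of Bergemann, Brooks and Morris (2015).

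## 2 Model

There are $I\ge2$ traders, $S$ states, and $L\ge1$ goods in each state. Traders share a full-support prior $\mu_0$. In state $s$, trader $i$ has utility $u_{is}$ and endowment $e_{is}\in\mathbb R^L_{++}$. We fix the utilities and the aggregate endowment $Y_s=\sum_ie_{is}$, and call $e$ a *distribution*. Distributions form an open subset of an affine space of dimension $(I-1)LS$. "Almost every" refers to Lebesgue measure on this space.

**Assumption 1.** Each $u_{is}:\mathbb R^L_{++}\to\mathbb R$ is $C^3$, with strictly positive gradient and negative definite Hessian. Moreover, $\|\nabla u_{is}(c)\|\to\infty$ as $c$ approaches the boundary of $\mathbb R^L_{++}$.

A *signal* $\sigma$ is a finitely supported distribution over posteriors $\mu$ with mean $\mu_0$. After the signal is publicly observed, traders exchange a complete set of contingent claims. We write $W_i(\mu)$ for trader $i$'s expected utility in a Walrasian equilibrium at belief $\mu$.

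Let $A=\{a\in\mathbb R^I:\sum_ia_i=0\}$, and associate with $a\in A$ the weights $\lambda_i=\exp(a_i)$. Let $(c_{is}(a))_i$ maximize $\sum_i\lambda_iu_{is}(c_i)$ subject to $\sum_ic_i=Y_s$. By Assumption 1, the solution is interior and is a $C^2$ function of $a$. The vector
$$q_s(a)=\lambda_i\nabla u_{is}(c_{is}(a))$$
does not depend on $i$. Define net trades $z_{is}=c_{is}(a)-e_{is}$ and net expenditures $b_s(a)=(q_s(a)\cdot z_{is})_i\in A$. For $v\in\mathbb R^S$, write $b_v=\sum_sv_sb_s$. By the first-order conditions, equilibria at $\mu$ correspond to solutions of
$$b_\mu(a)=0,\tag{1}$$
with prices $\mu_sq_s(a)$. We refer to $a$ itself as the equilibrium. It is *regular* if $Db_\mu(a):A\to A$ is invertible, in which case it has a unique $C^2$ continuation to nearby beliefs. Where equilibrium is not unique, our local results refer to this continuation.

Given an equilibrium at the prior with weights $\lambda$, the *effect* of a signal is the vector $w$ with
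$$w_i=\lambda_i\big(\mathbb E_\sigma[W_i(\mu)]-W_i(\mu_0)\big).\tag{2}$$
Since $1/\lambda_i$ is the marginal utility of wealth, $w_i$ is measured in units of wealth. The allocation $c(a)$ maximizes $\lambda$-weighted utility in every state, so every signal satisfies
$$\textstyle\sum_iw_i\le0.\tag{3}$$

## 3 Characterization and Implications

We begin with the two properties that our first result connects.

**Definition 1.** Information is *monotonically bad* for trader $i$ if $\mathbb E_\sigma[W_i]\le\mathbb E_{\sigma'}[W_i]$ whenever $\sigma$ is a mean-preserving spread of $\sigma'$.

**Definition 2.** The economy has a *representative agent* if the direction of $q(a)\in\mathbb R^{LS}$ does not depend on $a$.

Definition 2 says that equilibrium prices do not depend on who owns $Y$. It holds whenever aggregate demand is that of a single smooth consumer. To measure how far it fails, let the *price rank* $\rho(a)\in\{0,\dots,I-1\}$ be the rank of the linear map $h\mapsto Dq(a)h$ on $A$, taken modulo $q(a)$. There is a representative agent exactly when $\rho\equiv0$.

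**Theorem 1 (Converse to the Hirshleifer effect).** *Suppose $S\ge3$. The following are equivalent.*

1. *The economy has a representative agent.*
2. *At every distribution, information is monotonically bad for every trader.*
3. *Some trader does not strictly prefer any signal to no information, at any distribution.*

*If these conditions fail, then for every non-empty proper coalition $C$ there is a non-empty open set of distributions with the following property. Equilibrium is unique at every belief, and a two-outcome signal makes all members of $C$ strictly better off and all other traders strictly worse off.*

Condition 1 does not involve the prior, so the other two conditions hold at all full-support priors or at none. Three states are needed, as Appendix A.6 shows. Combined with the sharing rules of Wilson (1968), the theorem identifies the preferences for which information is always harmful.

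**Corollary 1.** *Suppose $S\ge3$, there is one good, and utilities are state-independent. Information is monotonically bad for a given trader at all $Y$ and all $e$ if and only if all traders have the same constant relative risk aversion.*

### 3.1 Proof Sketch: The Two Effects of Information

Fix a regular equilibrium $a$ at the prior. A change $h\in A$ in the weights alters net expenditures through quantities and through prices. Accordingly, $Db_s=T_s+Z_s$, where
$$T_sh=(q_s\cdot Dc_{is}h)_i,\qquad Z_sh=(Dq_sh\cdot z_{is})_i.$$
Both maps send $A$ to $A$. Define $T_v$ and $Z_v$ linearly in $v$, and put $T=T_{\mu_0}$, $Z=Z_{\mu_0}$ and $J=T+Z$. By (1), moving the belief in direction $v$ moves the equilibrium in direction $h(v)=-J^{-1}b_v$.

Let $H_i(v)$ be $\lambda_i$ times the second derivative of $W_i$ at $\mu_0$ in the direction $\tilde v=v-(\sum_sv_s)\mu_0$. The signal with equally likely posteriors $\mu_0\pm r\tilde v$ has effect $\frac12r^2H(v)+o(r^2)$.

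**Lemma 1.** *Each $T_s$ is positive definite on $A$. There is a quadratic map $Q:A\to\mathbb R^I$ with $\sum_iQ_i(h)=-h\cdot Th$ such that*
$$H(v)=2X(v)h(v)+Q(h(v)),\qquad X(v)=ZJ^{-1}T_v-TJ^{-1}Z_v.\tag{4}$$

The first term in (4) lies in $A$, so it is a pure transfer. The second contains the *insurance loss* $h\cdot Th$, which arises because the weights come to depend on the signal.

These two effects can be separated. Call $v$ *neutral* if $b_v=0$. Neutral news leaves the allocation unchanged, and on its own it has no effect. But for neutral $v$, arbitrary $v'$ and $k\in\mathbb R$,
$$H(v'+kv)=H(v')+2k\,X(v)h(v').\tag{5}$$
Bundling neutral news with other news therefore produces a transfer of either sign, as large as we like relative to the insurance loss.

It remains to find neutral news with $X(v)\neq0$. Let $\delta_s$ be the unit vector of state $s$. If nobody trades in state $s$, then $\delta_s$ is neutral and
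$$X(\delta_s)=ZJ^{-1}T_s.\tag{6}$$
Since $J^{-1}T_s$ is invertible, $X(\delta_s)$ has the same range as $Z$, which records the traders' exposure to price changes. When prices depend on the wealth distribution, we can choose net trades that give this exposure any pattern of signs.

### 3.2 Generic Economies: Disclosure as Redistribution

The distributions constructed for Theorem 1 are close to efficient. With enough states, gains from information arise almost everywhere.

**Theorem 2 (Disclosure as redistribution).** *Suppose $S>I$, and fix welfare weights $\beta\in\mathbb R^I\setminus\{0\}$. At almost every distribution, every equilibrium $a$ at the prior is regular. Moreover, the following hold using only signals whose posteriors lie in any prescribed neighborhood of $\mu_0$.*

1. *If $\rho(a)\ge1$, a two-outcome signal strictly raises the expectation of $\sum_i\beta_iW_i$.*
2. *If $\rho(a)=I-1$, there are $M,\eta>0$ such that every $w\in\mathbb R^I$ with*
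$$\|w\|\le\eta,\qquad\textstyle\sum_iw_i\le-M\|w\|^2$$
*is the effect of some signal.*

The first statement covers each individual trader, as well as a utilitarian planner. The second shows that (3) is the only first-order restriction on what disclosure can do. Lump-sum transfers also lower $\sum_iw_i$ by a second-order amount, since the Pareto frontier is curved. Near the equilibrium, the two instruments thus have costs of the same order.

The threshold $S>I$ in the second statement is sharp. If $S\le I$, then at almost every distribution, signals near the prior cause a loss at least proportional to $\|w\|$ (Appendix A.4).

The rank conditions are easy to check in standard models.

**Corollary 2.** *Suppose $S>I$.*

1. *Suppose utilities are real analytic. Either there is a representative agent, or at almost every distribution each trader strictly gains from some signal.*
2. *Suppose there is one good, traders have pairwise distinct constant relative risk aversions, and $Y$ takes at least $I$ values. Then at almost every distribution, any $I-1$ traders all strictly gain from a common signal.*

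## 4 Beyond Signs: The Size of the Gains

We now allow arbitrary signals and ask how large their effects can be when trades are small. Fix $a^*\in A$ and a perturbation $\zeta=(\zeta_{is})$ with $\sum_i\zeta_{is}=0$ for all $s$. Assume $\zeta$ is not of the form $Dc(a^*)h$, so that it is not tangent to the set of efficient allocations. For small $\varepsilon>0$, consider the distribution $e^\varepsilon=c(a^*)+\varepsilon\zeta$. Its equilibrium is unique at every belief, by Lemma 3 below.

The gains from trade without information are
$$\Gamma=\sum_i\lambda_i\Big(W_i(\mu_0)-\sum_s\mu_{0s}u_{is}(e^\varepsilon_{is})\Big).$$
For a coalition $C$ and a signal $\sigma$, let $x^\varepsilon(\sigma)=\sum_{i\in C}w_i/\Gamma$ and $y^\varepsilon(\sigma)=\sum_{i\notin C}w_i/\Gamma$. Define
$$\mathcal E=\{(x,y):\ x^2+xy+y^2+x+y\le0,\ \ x+y\ge-1\}.\tag{7}$$

**Theorem 3 (Bounds).**

1. *As $\varepsilon\to0$, the distance from $(x^\varepsilon(\sigma),y^\varepsilon(\sigma))$ to $\mathcal E$ tends to zero, uniformly over signals. In particular,*
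$$\limsup_{\varepsilon\to0}\ \sup_\sigma\ x^\varepsilon(\sigma)\le\tfrac13.$$
2. *Every interior point of $\mathcal E$ is the limit of $(x^\varepsilon(\sigma),y^\varepsilon(\sigma))$ for some economy with two traders, one good and four states, and some two-outcome signal. The traders may be given any two distinct constant relative risk aversions.*

The reason is geometric. To first order, equilibrium trades are the residual of an orthogonal projection, and the gains from trade are its squared length. Information enlarges the subspace of the projection. This shortens the residual but also rotates it, and the rotation can lengthen a coalition's component.

### 4.1 Two Traders

With two traders and one good, the projection is a conditional expectation. Evaluate at $c(a^*)$ the quantities $B_{is}=-\lambda_i^*u_{is}''$ and $k_s=q_s/(B_{1s}+B_{2s})$. Write $\zeta_{1s}=k_sd_s$, and let $\nu_s$ be the probability weights proportional to $\mu_{0s}q_sk_s$. Let
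$$g_s=\frac{B_{1s}}{B_{1s}+B_{2s}}$$
be trader 1's share of total absolute risk aversion. To leading order, her gain from trade is proportional to
$$\mathbb E_\nu\Big[g\,\big(d-\mathbb E_\nu[d\mid\text{signal}]\big)^2\Big].\tag{8}$$
Trader 2's gain is the same expression with $1-g$ in place of $g$. Table 1 is the limiting case $g\in\{0,1\}$. It attains the point $(\frac13,-\frac23)$ of $\mathcal E$.

When $g$ varies little across states, the bound is much smaller.

**Corollary 3.** *With two traders and one good, suppose $g_s\in[g_-,g_+]$ for all $s$, and let $C=\{1\}$. Then*
$$\limsup_{\varepsilon\to0}\ \sup_\sigma\ x^\varepsilon(\sigma)\le\frac{(g_+-g_-)^2}{2(g_++g_-)}.$$

## 5 Conclusions

Public information always weakly reduces efficiency in a complete-markets exchange economy. The stronger claim that it harms each trader, whatever the distribution of endowments, holds exactly when there is a representative agent, provided there are at least three states. In other economies disclosure also redistributes, and with enough states and heterogeneity it does so at no first-order cost.

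Our quantitative bounds are exact only in the limit of small trades. We do not bound the gains when trades are large, and we do not characterize economies with two states.

# Appendix

## A Proofs

### A.1 Proof of Lemma 1

Let $B_{is}=-\lambda_iD^2u_{is}(c_{is})$, a positive definite matrix. Differentiating $q_s=\lambda_i\nabla u_{is}(c_{is})$ gives
$$B_{is}\,Dc_{is}h=h_iq_s-Dq_sh.\tag{9}$$
Hence, whenever $\sum_if_i=0$,
$$\sum_i(Dc_{is}h)\cdot B_{is}f_i=\sum_ih_i\,q_s\cdot f_i.\tag{10}$$
Taking $f_i=Dc_{is}h$ shows that $h\cdot T_sh\ge0$, with equality only if every $Dc_{is}h$ vanishes. In that case (9) makes $h_i$ independent of $i$, so $h=0$. Thus $T_s$ is positive definite.

Since $b_{\mu_0}=0$ and $X(\mu_0)=ZJ^{-1}T-TJ^{-1}Z=0$, both sides of (4) are unchanged when $v$ is replaced by $\tilde v$. So assume $\sum_sv_s=0$. Let $h$ and $h_2$ be the first and second derivatives of the equilibrium along $\mu_0+rv$ at $r=0$. Differentiating (1) twice gives
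$$b_v+Jh=0,\qquad 2(T_v+Z_v)h+D^2b_{\mu_0}(h,h)+Jh_2=0.$$
Let $U_i(a)=\sum_s\mu_{0s}u_{is}(c_{is}(a))$. The derivative of $u_{is}(c_{is}(a))$ in direction $h$ is $(T_sh)_i/\lambda_i$, so
$$H_i(v)=2(T_vh)_i+\lambda_iD^2U_i(h,h)+(Th_2)_i.$$
Eliminating $h_2$ and using $\mathrm{Id}-TJ^{-1}=ZJ^{-1}$ gives (4), with
$$Q(h)=\big(\lambda_iD^2U_i(h,h)\big)_i-TJ^{-1}D^2b_{\mu_0}(h,h).$$
The last term lies in $A$. Finally, $\sum_i\lambda_i(a)DU_i(a)h=0$ for all $a$. Differentiating this identity in direction $h$ gives $\sum_i\lambda_iD^2U_i(h,h)=-h\cdot Th$. ∎

### A.2 Two Auxiliary Lemmas

Fix $a$ and let $p=(\mu_{0t}q_t)_t$. Let $V_s=\{f\in\mathbb R^{LS}:f_s=0,\ p\cdot f=0\}$ be the space of zero-price securities that pay nothing in state $s$. For $f\in V_s$, define the linear functional
$$\varphi_f(h)=\sum_t\mu_{0t}\,(Dq_th)\cdot f_t.$$

**Lemma 2.** *There is a state $s$ for which the space $\{\varphi_f:f\in V_s\}$ has dimension at least $\min\{\rho(a),S-2\}$.*

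*Proof.* For a non-empty set of states $\Sigma$, let $R(\Sigma)$ be the rank of the map $(h,\kappa)\mapsto(Dq_th-\kappa q_t)_{t\in\Sigma}$ on $A\times\mathbb R$. A single state has rank at least $1$, and the set of all states has rank $\rho+1$. As long as $R(\Sigma)<\rho+1$, adding some state raises the rank. Hence some set of $S-1$ states has rank at least $\min\{\rho+1,S-1\}$.

Let $\Sigma$ be this set and $s$ the omitted state. All the $\varphi_f$ vanish at $h$ exactly when $(Dq_th)_{t\neq s}$ is proportional to $(q_t)_{t\ne s}$. So they form a space of dimension $R(\Sigma)-1$. ∎

**Lemma 3.** *Fix $a^*\in A$. For all $e$ near $c(a^*)$, there is a unique equilibrium $a$ at every belief, including beliefs without full support. It is regular and continuous in $e$, and $\|a-a^*\|=O(\|e-c(a^*)\|)$ uniformly over beliefs.*

*Proof.* At $e=c(a^*)$ we have $b_\mu(a^*)=0$ and $Db_\mu(a^*)=T_\mu$, which is positive definite uniformly in $\mu$. So there is a closed ball around $a^*$ on which $b_\mu$ is strongly monotone, uniformly in $\mu$ and in $e$ near $c(a^*)$. For $e$ close enough, $(a-a^*)\cdot b_\mu(a)>0$ on the boundary of the ball. Hence $b_\mu$ has exactly one zero in the ball, and strong monotonicity gives the stated properties of this zero.

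We show that there are no other equilibria. For a feasible allocation $c$, let
$$G_s(c)=\sum_i\lambda_i^*\big[u_{is}(c_{is}(a^*))-u_{is}(c_{is})\big]\ge0.$$
Every trader weakly prefers an equilibrium allocation $c$ to her endowment, so $\sum_s\mu_sG_s(c)\le\max_sG_s(e)$. In a state with $\mu_s\ge1/S$, this gives $G_s(c)\le S\max_tG_t(e)$, which tends to zero as $e\to c(a^*)$. By strict concavity, consumption in that state tends to $c_s(a^*)$. Marginal utilities in that state determine $a$, so $a\to a^*$ uniformly over beliefs and equilibria. ∎

### A.3 Proofs of Theorem 1 and Corollary 1

**Condition 1 implies condition 2.** This is Schlee's result, and we include the short argument. Let $\bar q$ be the common direction of $q(a)$. Then $W_i(\mu)$ is the maximum of $\sum_s\mu_su_{is}(c_s)$ subject to $\sum_s\mu_s\bar q_s\cdot(c_s-e_{is})\le0$. Suppose $\mu=\sum_j\pi_j\mu^j$, and let $c^j$ be optimal at $\mu^j$. The plan $c_s=\sum_j\pi_j\mu_s^jc_s^j/\mu_s$ is affordable at $\mu$. By concavity it yields at least $\sum_j\pi_jW_i(\mu^j)$. So $W_i$ is concave, and Jensen's inequality gives condition 2.

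Condition 2 clearly implies condition 3. It remains to prove the last assertion when condition 1 fails, since that assertion contradicts condition 3.

**Construction.** Choose $a$ with $\rho(a)\ge1$, and take $s$ from Lemma 2. Choose $f\in V_s$ such that $\varphi_f\neq0$ and $q_t\cdot f_t\ne0$ for some $t$. This is possible because $S\ge3$, so each requirement fails only on a proper subspace of $V_s$.

Next choose $n\in A$ with $n_i>0$ for $i\in C$, $n_i<0$ for $i\notin C$, and
$$\varphi_f(T^{-1}T_sT^{-1}n)\neq0.$$
This is possible because the sign conditions define a non-empty open subset of $A$, and the displayed functional is non-zero.

Set $z_i=\varepsilon n_if$ and $e=c(a)-z$. For small $\varepsilon>0$, this is a distribution to which Lemma 3 applies, and $a$ is its equilibrium at $\mu_0$. We have $Zh=\varepsilon\varphi_f(h)n$ and $h(\delta_t)=-\varepsilon(q_t\cdot f_t)J^{-1}n$. Nobody trades in state $s$, so (6) gives
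$$X(\delta_s)h(\delta_t)=-\varepsilon^2(q_t\cdot f_t)\,\varphi_f(J^{-1}T_sJ^{-1}n)\,n.$$
Since $J\to T$ as $\varepsilon\to0$, this is a non-zero multiple of $n$ for small $\varepsilon$. Fix such an $\varepsilon$.

By (5), there is a $k$ for which $H(\delta_t+k\delta_s)$ has the same strict signs as $n$. A small two-outcome signal in this direction therefore benefits the members of $C$ and harms everyone else. By Lemma 3, uniqueness and these strict inequalities persist in a neighborhood of $e$. ∎

**Proof of Corollary 1.** With one good, let $\tau_{is}=-u_{is}'/u_{is}''$ denote risk tolerance at $c_{is}(a)$. Solving (9) for $Dc_{is}h$ and summing over $i$ gives
$$\frac{Dq_sh}{q_s}=\frac{\sum_i\tau_{is}h_i}{\sum_i\tau_{is}}.$$
Thus $Dq\,h=\kappa q$ exactly when $\sum_i\tau_{is}(h_i-\kappa)=0$ for all $s$. It follows that
$$\rho(a)=\operatorname{rank}\,(\tau_{is})-1.\tag{11}$$

By Theorem 1, the property in the corollary holds exactly when this matrix has rank one for all $Y$ and $a$. Equivalently, for each $a$ the ratios $\tau_i(c_i)/\tau_j(c_j)$ do not vary with the aggregate endowment. An additional unit of endowment is shared in proportion to risk tolerances, so this means $\tau_i'(c_i)=\tau_j'(c_j)$.

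Every positive vector $(c_i)_i$ is efficient for some weights and some aggregate endowment. The condition therefore says that $\tau_i(c)=\alpha_i+c/\gamma$ with a common slope. The requirement $u_i'(0+)=\infty$ forces $\alpha_i=0$ and a positive slope. This is constant relative risk aversion $\gamma$. ∎

### A.4 Proofs of Theorem 2 and Corollary 2

For $a\in A$, the net trades that make $a$ an equilibrium at $\mu_0$ form the linear space
$$N(a)=\Big\{z:\ \sum_iz_i=0,\ \ p\cdot z_i=0\text{ for all }i\Big\},$$
of dimension $(I-1)(LS-1)$. When $J$ is invertible, define
$$\mathcal L=\operatorname{span}\{X(v)h:\ v\text{ neutral},\ h\in A\}\subseteq A.$$

**Step 1: A rank condition for fixed weights.** Fix $a$, and let $\omega\in\mathbb R^I$ be a vector whose coordinates are not all equal. We claim that for almost every $z\in N(a)$:

- (a) $J$ is invertible, and $v\mapsto b_v$ maps $\mathbb R^S$ onto $A$;
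- (b) if $\rho(a)\ge1$, then $\omega$ is not orthogonal to $\mathcal L$;
- (c) if $\rho(a)=I-1$, then $\mathcal L=A$.

Regard $v\mapsto b_v$ as an $(I-1)\times S$ matrix $b$. The entries of $J$ and $b$ are affine in $z$, so (a) says that the polynomial $\det J\cdot\det(bb^\top)$ is non-zero. Under (a), the projection onto the neutral vectors is $\mathrm{Id}-b^\top(bb^\top)^{-1}b$. Hence $\mathcal L$ is spanned by finitely many vectors that are rational in $z$. A non-zero polynomial vanishes only on a null set, so it suffices to find a single $z\in N(a)$ satisfying (a)–(c).

Take $s$ from Lemma 2. Since $S-2\ge I-1$, the functionals $\varphi_f$ form a space of dimension at least $\rho(a)$. Restrict attention to the linear space of $z\in N(a)$ with $z_i\in V_s$ for all $i$. On this space, each of the following is the non-vanishing of a polynomial, and each holds somewhere.

- $J$ is invertible. This holds at $z=0$.
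- $b$ is onto. There are at least $I$ states other than $s$. Let $I-1$ of the vectors $b_t$ form a basis of $A$, and use one more state to balance the budgets.
- $\omega\cdot Zh\neq0$ for some $h$, if $\rho(a)\ge1$. Take $z_i=n_if$ with $n\in A$, $\omega\cdot n\ne0$ and $\varphi_f\ne0$.
- $Z$ is invertible, if $\rho(a)=I-1$. Take $z_i=\sum_jn_i^jf^j$, where the $n^j$ form a basis of $A$ and the $\varphi_{f^j}$ form a basis of its dual.

So the relevant conditions hold simultaneously at some $z$. By (6), $\mathcal L$ contains the range of $Z$ at this $z$, which proves the claim.

**Step 2: From weights to distributions.** Take $\omega_i=\beta_i/\lambda_i$. Its coordinates are all equal for at most one $a$. The pairs $(a,z)$ with $z\in N(a)$ form a vector bundle over $A$ of total dimension $(I-1)LS$. The pairs violating (a)–(c) form a Borel set, which is null by Step 1 and Fubini's theorem.

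The map $(a,z)\mapsto c(a)-z$ is $C^1$ between manifolds of the same dimension, so the image of this set is null. At every distribution outside the image, all equilibria satisfy (a)–(c).

**Step 3: Statement 1.** By (a) and (b), there are a neutral $v$ and a $v'$ with $\omega\cdot X(v)h(v')\ne0$. By (5), $\omega\cdot H(v'+kv)>0$ for some $k$. A small two-outcome signal in this direction has $\omega\cdot w>0$, which is the claim.

**Step 4: Statement 2.** Let $\mathcal W$ be the set of effects of signals whose posteriors lie in the prescribed neighborhood. It contains $0$, and it is convex because signals can be mixed. By (a) and (c), there are neutral vectors $v_j$ and vectors $v_j'$, for $j=1,\dots,I-1$, such that the $X(v_j)h(v'_j)$ form a basis of $A$. We may assume that the coordinates of each $v_j$ and $v_j'$ sum to zero.

For small $r>0$, let $w^j(\varepsilon)$ be the effect of the signal with equally likely posteriors $\mu_0\pm(rv_j+\varepsilon v_j')$. The equilibrium at $\mu_0\pm rv_j$ is $a$, so $w^j(0)=0$. Hence
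$$w^j(\varepsilon)=\varepsilon\chi_j+O(\varepsilon^2)$$
for some vector $\chi_j$. Inequality (3) holds for both signs of $\varepsilon$, so $\chi_j\in A$. By (5), $\chi_j/r\to X(v_j)h(v_j')$ as $r\to0$. Fix $r$ small enough that the $\chi_j$ form a basis of $A$.

Mixing these signals with equal probabilities, we obtain $M_0,\eta_0>0$ with the following property. For every $m\in A$ with $\|m\|\le\eta_0$, the set $\mathcal W$ contains a point within $M_0\|m\|^2$ of $m$. By Lemma 1, it also contains a point $w^\circ$ with $\sum_iw_i^\circ<0$.

Now suppose $\|w\|\le\eta$ and $w\notin\mathcal W$. By separation, there is a unit vector $\theta$ with $\theta\cdot w\ge\theta\cdot w'$ for all $w'\in\mathcal W$. Write $\theta=\alpha\mathbf 1+\theta'$ with $\theta'\in A$. Taking $m$ of length $k\le\eta_0$ in the direction of $\theta'$ gives
$$k\|\theta'\|-M_0k^2\le\theta\cdot w\le\alpha\sum_iw_i+\|\theta'\|\,\|w\|.\tag{12}$$
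Since $\theta\cdot w\le\eta$, the choice $k=\sqrt\eta$ yields $\|\theta'\|\le(1+M_0)\sqrt\eta$. For small $\eta$, we therefore have $|\alpha|\ge1/(2\sqrt I)$. The inequality $\theta\cdot w^\circ\le\eta$ then rules out $\alpha<0$, again for small $\eta$.

Finally, $k=\|w\|$ in (12) gives $\sum_iw_i\ge-2\sqrt I\,M_0\|w\|^2$. So statement 2 holds for any $M>2\sqrt I\,M_0$. ∎

**The threshold.** Suppose $S\le I$. The argument of Steps 1 and 2 shows that at almost every distribution, every equilibrium is regular and $b$ has rank $S-1$. Then $h(v)\neq0$ for every non-zero $v$ whose coordinates sum to zero. By Lemma 1, $\sum_i\lambda_iW_i$ is strongly concave near $\mu_0$. For signals near the prior, $-\sum_iw_i$ is therefore at least a positive multiple of $\mathbb E\|\mu-\mu_0\|^2$, while $\|w\|$ is at most a multiple of it.

**Proof of Corollary 2.** With analytic utilities, $q$ is analytic on $A$. Unless $\rho\equiv0$, the set $\{a:\rho(a)=0\}$ is null, and by Step 2 it contains no equilibrium of almost any distribution. Apply statement 1 of Theorem 2 with $\beta$ equal to each unit vector.

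With constant relative risk aversions $\gamma_i$, we have $\tau_{is}=(\lambda_i/q_s)^{1/\gamma_i}/\gamma_i$, and $q_s$ is strictly decreasing in $Y_s$. Up to row scaling, $(\tau_{is})$ thus contains a generalized Vandermonde matrix of order $I$, which is nonsingular. By (11), $\rho\equiv I-1$. Apply statement 2 with $w_i=k$ for the chosen $I-1$ traders and $w_i=-Ik$ for the remaining one, where $k>0$ is small. ∎

### A.5 Proofs of Theorem 3 and Corollary 3

Evaluate $q$, $Dc$, $T_s$ and $B_{is}$ at $a^*$. All error terms below are uniform over beliefs and signals.

**Expansion.** By Lemma 3 and (1), the equilibrium at $\mu$ is $a^*+\varepsilon h^\mu+O(\varepsilon^2)$, where
$$T_\mu h^\mu=\Big(\sum_s\mu_sq_s\cdot\zeta_{is}\Big)_i.$$
Net trades are $z=-\varepsilon\xi(\mu)+O(\varepsilon^2)$, where $\xi(\mu)=\zeta-Dc\,h^\mu$. By construction,
$$\sum_i\xi_{is}(\mu)=0,\qquad\sum_s\mu_sq_s\cdot\xi_{is}(\mu)=0.\tag{13}$$
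Expand $u_{is}(e_{is}^\varepsilon)$ around equilibrium consumption. The linear terms cancel in expectation, because the budget constraint gives $\sum_s\mu_s\nabla u_{is}(c_{is})\cdot z_{is}=0$. Hence
$$\lambda_i^*\Big(W_i(\mu)-\sum_s\mu_su_{is}(e^\varepsilon_{is})\Big)=\frac{\varepsilon^2}2\sum_s\mu_s\,\xi_{is}(\mu)\cdot B_{is}\xi_{is}(\mu)+O(\varepsilon^3).\tag{14}$$
The weights at the prior differ from $\lambda^*$ by $O(\varepsilon)$, so we may use $\lambda^*$ in computing $w$ and $\Gamma$.

**Statement 1.** Given a signal, define an inner product on arrays $f_{is}(\mu)\in\mathbb R^L$ by
$$\langle f,f'\rangle=\mathbb E_\sigma\Big[\sum_{s,i}\mu_s\,f_{is}(\mu)\cdot B_{is}f_{is}'(\mu)\Big].$$
Let $\xi_1$ be the array $\mu\mapsto\xi(\mu)$, and let $\xi_0$ be the constant array $\xi(\mu_0)$. The norm of $\xi_0$ does not depend on $\sigma$. It is positive by the assumption on $\zeta$, and we rescale the inner product to make it $1$.

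Let $P$ be the orthogonal projection that keeps the coordinates of traders in $C$, and let $P^\perp=\mathrm{Id}-P$. Utility from the endowment is linear in $\mu$. So (14) shows that, up to $O(\varepsilon)$, the pair $(x^\varepsilon,y^\varepsilon)$ equals
$$x=\|P\xi_1\|^2-\|P\xi_0\|^2,\qquad y=\|P^\perp\xi_1\|^2-\|P^\perp\xi_0\|^2.$$
We have $\xi_0-\xi_1=Dc\,(h^\mu-h^{\mu_0})$, which is orthogonal to $\xi_1$ by (10) and (13). Put $\ell=\|\xi_0-\xi_1\|^2$. Then
$$\ell\in[0,1],\qquad x+y=-\ell,\qquad\|\xi_0+\xi_1\|^2=4-3\ell.$$
Since $P-P^\perp$ is an isometry,
$$|x-y|=\big|\langle(P-P^\perp)(\xi_1-\xi_0),\,\xi_1+\xi_0\rangle\big|\le\sqrt{\ell(4-3\ell)}.$$
Squaring and substituting $\ell=-(x+y)$ gives (7). The quadratic inequality in (7) has a real solution $y$ only if $(x+1)^2\ge4x(x+1)$, which requires $x\le\frac13$.

**Formula (8).** With two traders and one good, (9) gives $Dc_{1s}h=k_s(h_1-h_2)$. The second condition in (13) then says that $h_1^\mu-h_2^\mu=\mathbb E_\nu[d\mid\text{signal}]$. Here the state has law $\nu$ and the signal keeps its conditional law given the state. Since $B_{1s}k_s^2=g_sq_sk_s$, equation (14) becomes (8).

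**Statement 2.** Let $(x,y)$ be an interior point of $\mathcal E$, so that $\ell=-(x+y)\in(0,1)$. Choose unit vectors $\phi,n\in\mathbb R^2$ with $(\phi\cdot n)^2=\ell$, and set $\phi'=\phi-(\phi\cdot n)n$. The symmetric matrix $F=\phi'\phi'^\top-\phi\phi^\top$ has trace $-\ell$ and determinant $-\ell(1-\ell)$. Its eigenvalues are
$$\kappa_\pm=\tfrac12\Big(-\ell\pm\sqrt{\ell(4-3\ell)}\Big).$$
Interiority means $\kappa_-<x<\kappa_+$. Since $\kappa_-<0<\kappa_+$, we can write $x=g_1\kappa_++g_2\kappa_-$ with $g_1,g_2\in(0,1)$.

Choose orthonormal coordinates in which $F=\operatorname{diag}(\kappa_+,\kappa_-)$ and $n$ has non-negative entries. Both entries are positive, because $Fn=-(\phi\cdot n)\phi$ is not parallel to $n$.

Take four states $(j,\pm)$ with $j\in\{1,2\}$, and give them
$$g=g_j,\qquad d=\pm\phi_j/n_j,\qquad\nu=n_j^2/2.$$
Let the signal reveal the sign. Then $\mathbb E_\nu[d]=0$, $\mathbb E_\nu[d^2]=1$ and $\mathbb E_\nu[d\mid\pm]=\pm\,\phi\cdot n$. By (8), the limiting effect on trader 1 is
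$$\sum_jg_j\big(\phi_j'^2-\phi_j^2\big)=g_1\kappa_++g_2\kappa_-=x.$$
The two effects sum to $\operatorname{tr}F=-\ell$, so the effect on trader 2 is $y$.

It remains to realize these data with relative risk aversions $\gamma_1\ne\gamma_2$. At $a^*=0$, efficiency requires $c_1^{-\gamma_1}=c_2^{-\gamma_2}$. As $Y_s$ ranges over $(0,\infty)$, so does $c_1/c_2$. Therefore $g=\gamma_1c_2/(\gamma_1c_2+\gamma_2c_1)$ takes every value in $(0,1)$. Choose $Y$ to match $g$, then $\mu_0$ to match $\nu$, and then $\zeta$ to match $d$. ∎

**Proof of Corollary 3.** Let $\bar g=(g_++g_-)/2$. The two traders' coordinates of $\xi_0$ and $\xi_1$ are opposite, so $x=\langle g\,(\xi_1-\xi_0),\xi_1+\xi_0\rangle$. Writing $g=\bar g+(g-\bar g)$, we obtain
$$x\le-\bar g\ell+\frac{g_+-g_-}2\sqrt{\ell(4-3\ell)}\le-\bar g\ell+(g_+-g_-)\sqrt\ell\le\frac{(g_+-g_-)^2}{4\bar g}.\qquad∎$$

### A.6 Theorem 1 Needs Three States

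Let $I=S=2$ and $L=1$. All utilities are logarithmic, except that $u_{11}=\log+\kappa\psi$. Here $\psi\not\equiv0$ is smooth with compact support in $(0,Y_1)$. For small $\kappa\ne0$, Assumption 1 holds. The ratio $q_1/q_2$ equals $Y_2/Y_1$ exactly when $\psi'(c_{11})=0$, so there is no representative agent. We show that information is nonetheless monotonically bad for both traders at every distribution.

Identify $A$ with $\mathbb R$ through its first coordinate, and put $\theta_s=q_s'/q_s$, so that $Z_s=\theta_sb_s$. At an equilibrium for belief $\mu$, we have $Z=\mu_1b_1(\theta_1-\theta_2)$. Lemma 1 then gives $H(\delta_1)=h(\delta_1)^2\,\Psi$, where
$$\Psi=2\big[T\theta_1-\mu_1(\theta_1-\theta_2)T_1\big](1,-1)+Q(1).$$
When $\kappa=0$, the vectors $q'$ and $q''$ are proportional to $q$. Substituting in the formula for $Q$ and using $b_\mu=0$ gives
$$J=T>0,\qquad\Psi_i=\lambda_i\sum_s\mu_su_{is}''\,(c_{is}')^2<0.$$
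These inequalities hold for all solutions $(\mu,a,e)$ of (1), including those with $\mu$ or $e$ on the boundary.

For large $|a|$, the perturbation is inactive. The remaining solutions lie in a compact set, so both inequalities persist for small $\kappa$. Since $J>0$ at every zero of a scalar equation, equilibrium is unique. Since $\Psi_i<0$, each $W_i$ is concave on the interior of the simplex. At a degenerate belief $W_i$ equals the utility of the endowment, which is no greater than its limit from the interior. So each $W_i$ is concave on the whole simplex. ∎
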